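\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\mathrm{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the unconditional $\GL_n$ large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kF_n$ denote the universal family of cuspidal automorphic representations of $\GL_n$ over a number field. We give a short proof of the large sieve inequality of Thorner and Zaman for $\kF_n$. The Taylor series of the exponential turns a sum of Hecke eigenvalues into a sum of a completely multiplicative function, which we treat like a character sum. The proof does not use Schur polynomials, positive semidefinite families of $L$-functions, or Li's bound at the edge of the critical strip.
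\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $F$ be a number field. We write $\cO_F$ for its integers, $\mathbb{A}_F$ for its adeles, $D_F$ for its absolute discriminant, and $\N$ for the absolute norm. Given $n\geq 1$, let $\kF_n$ consist of the cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$ whose central character is unitary and trivial on the diagonal copy of $\R_{>0}$. Each $\pi\in\kF_n$ has Hecke eigenvalues $\lambda_\pi(\kn)$, an arithmetic conductor $\kq_\pi$, and an analytic conductor $C(\pi)\geq\N\kq_\pi$ (see \eqref{eqn:conductor}). The set $\kF_n(Q)$ of $\pi\in\kF_n$ with $C(\pi)\leq Q$ is finite.

For $n=1$ and $F=\Q$, the functions $\lambda_\pi$ are the primitive Dirichlet characters, and their near orthogonality is expressed by the classical large sieve \cite[Theorem 7.13]{IK}:
\[
\sum_{q\leq Q}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{m\leq N}\chi(m)a(m)\Big|^2\leq (N+Q^2)\sum_{m\leq N}|a(m)|^2.
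\]
Duke and Kowalski \cite{DK} found an analogue for $\GL_n$ under the generalized Ramanujan conjecture (GRC), and Brumley \cite{Brumley} obtained one without GRC for $n\leq 4$. The first unconditional result for every $n$ is due to Thorner and Zaman \cite[Theorem 1.1]{TZ}. It is the case $\cS=\kF_n(Q)$ of the following theorem, of which we give a short proof.

\begin{theorem}
\label{thm:main}
Let $n\geq 1$, $\epsilon>0$, and $N,Q\geq 1$. For every $\cS\subseteq\kF_n(Q)$ and all complex numbers $a(\kn)$, we have
\[
\sum_{\pi\in\cS}\Big|\sum_{\substack{\N\kn\leq N\\ (\kn,\kq_\pi)=\cO_F}}\lambda_\pi(\kn)a(\kn)\Big|^2\ll_{n,[F:\Q],\epsilon}(NQ)^{\epsilon}(N+Q^{n^2+n}|\cS|)\sum_{\N\kn\leq N}|a(\kn)|^2.
\]
\end{theorem}

The proof in \cite{TZ}, later extended by Humphries and Thorner \cite{HT}, has two substitutes for GRC. The first is Cauchy's identity for Schur polynomials. The second is Li's theorem \cite{Li} on $L$-functions at $s=1$, whose proof uses the Hadamard factorization and an explicit formula. Pascadi and Thorner \cite{PT}, building on work of Lichtman and Pascadi \cite{LP}, use a theory of positive semidefinite covers together with the explicit Rankin--Selberg factors at all ramified primes. In this way they remove the coprimality condition and replace $Q^{n^2+n}$ by $Q^n$. Another unconditional large sieve follows from Jiang's proof of Hypothesis H \cite{Jiang}; see \cite[Section 1.1]{PT}.

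Our proof needs none of these tools. The only combinatorial input is the Taylor series of the exponential. In place of Li's theorem, we compare the values of one Dirichlet series at two real points (Lemma \ref{lem:edge}). From the theory of automorphic forms we use only the standard facts in Section \ref{sec:L}; towards GRC, the local bound with exponent $\frac12$ is enough.

\begin{remarks}~
\begin{enumerate}[1.]
\item We obtain the exponent $n^2+n$ as it is stated in \cite{TZ}. The treatment of the ramified Euler factors in \cite[Lemma 4.1]{TZ} needs a correction, since $\N(\kq_\pi\kq_{\pi'})$ can have order $Q^2$. As recorded in \cite[Section 1.1]{PT}, the corrected argument \cite[Section 4]{HT} gives the exponent $4\theta n^2+n$, where $\theta<\frac12$ is an admissible exponent towards GRC. We avoid this loss in \eqref{eqn:flip}.
\item We do not recover the stronger theorem of \cite{PT}, and we do not consider the large sieve on primes or the zero density estimate in \cite{TZ}.
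\item Section \ref{sec:strategy} describes the method and the earlier ideas on which it draws.
\end{enumerate}
\end{remarks}

\subsection*{Notation}
The letters $\kn$ and $\kp$ denote nonzero ideals and nonzero prime ideals of $\cO_F$. A prime power is an ideal $\kp^k$ with $k\geq 1$. At most $[F:\Q]$ prime powers have any given norm. Implied constants may depend on $n$, $[F:\Q]$, $\epsilon$, and a small parameter $\delta$, and on nothing else.

\subsection*{Overview of the paper}
Section \ref{sec:L} lists the facts that we quote. Section \ref{sec:words} rewrites Hecke eigenvalues as averages of completely multiplicative functions. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Properties of $L$-functions}
\label{sec:L}

The facts below are standard. Those without a separate reference are collected in \cite[Section 3]{HT}.

\subsection{Standard $L$-functions}

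Let $\pi\in\kF_n$. The function $\lambda_\pi$ is multiplicative, and at each $\kp$ there are parameters $\alpha_{j,\pi}(\kp)\in\mathbb{C}$ such that
\begin{equation}
\label{eqn:local}
\sum_{k\geq 0}\lambda_\pi(\kp^k)X^k=\prod_{j=1}^n(1-\alpha_{j,\pi}(\kp)X)^{-1},\qquad |\alpha_{j,\pi}(\kp)|\leq\N\kp^{1/2}
\end{equation}
(see \cite{JS} and \cite[Appendix]{RS}). The parameters of the contragredient $\tilde\pi$ are the complex conjugates of those of $\pi$. When $\kp\nmid\kq_\pi$, they are also the inverses of those of $\pi$. Hence
\begin{equation}
\label{eqn:unitary}
|\alpha_{j,\pi}(\kp)^{-1}|\leq\N\kp^{1/2}\quad\text{and}\quad\prod_{j=1}^n|\alpha_{j,\pi}(\kp)|=1\qquad(\kp\nmid\kq_\pi).
\end{equation}

For a real place $v$, put $d(v)=1$ and $\Gamma_v(s)=\pi^{-s/2}\Gamma(s/2)$. For a complex place $v$, put $d(v)=2$ and $\Gamma_v(s)=2(2\pi)^{-s}\Gamma(s)$. The gamma factor of $\pi$ has the form $\prod_{v|\infty}\prod_{j}\Gamma_v(s+\mu_{j,\pi}(v))$, and
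\begin{equation}
\label{eqn:conductor}
C(\pi)=D_F^n\,\N\kq_\pi\prod_{v|\infty}\prod_{j=1}^n(3+|\mu_{j,\pi}(v)|^{d(v)}).
\end{equation}

\subsection{Rankin--Selberg $L$-functions}

Let $\pi,\pi'\in\kF_n$. The Euler product $L(s,\pi\times\tilde\pi')=\prod_\kp L_\kp(s,\pi\times\tilde\pi')$ converges absolutely for $\re(s)>1$, and
\begin{equation}
\label{eqn:RSlocal}
L_\kp(s,\pi\times\tilde\pi')=\prod_{j,j'=1}^n(1-\alpha_{j,j'}(\kp)\N\kp^{-s})^{-1},\qquad|\alpha_{j,j'}(\kp)|\leq\N\kp.
\end{equation}
The local factor is multiplicative under isobaric sums \cite[(9.5)]{JPSS}, and an unramified representation is an isobaric sum of unramified characters. We may therefore take
\begin{equation}
\label{eqn:product}
\alpha_{j,j'}(\kp)=\alpha_{j,\pi}(\kp)\overline{\alpha_{j',\pi'}(\kp)}\qquad\text{unless $\kp$ divides both $\kq_\pi$ and $\kq_{\pi'}$.}
\end{equation}

Put $r=1$ if $\pi=\pi'$ and $r=0$ otherwise. There are an ideal $\kq_{\pi\times\tilde\pi'}$ and complex numbers $\mu_{j,j'}(v)$ of real part at least $-1$ such that
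\[
\Lambda(s)=(s(s-1))^r(D_F^{n^2}\N\kq_{\pi\times\tilde\pi'})^{s/2}L(s,\pi\times\tilde\pi')\prod_{v|\infty}\prod_{j,j'=1}^n\Gamma_v(s+\mu_{j,j'}(v))
\]
is entire of order $1$ and satisfies $|\Lambda(s)|=|\Lambda(1-\overline{s})|$. Finally, by \cite[Theorem 1]{BH} and \cite[Lemma A.2]{HB}, for $\pi,\pi'\in\kF_n(Q)$ and $t\in\R$ we have
\begin{equation}
\label{eqn:BH}
D_F^{n^2}\N\kq_{\pi\times\tilde\pi'}\prod_{v|\infty}\prod_{j,j'=1}^n(3+|it+\mu_{j,j'}(v)|^{d(v)})\ll Q^{2n}(3+|t|)^{n^2[F:\Q]}.
\end{equation}

\section{Euler product combinatorics}
\label{sec:words}

A \emph{word} is a finite sequence $w=(\kp_1^{k_1},\ldots,\kp_m^{k_m})$ of prime powers. We allow repetitions, and we allow $m=0$; note that $(\kp,\kp)$ and $(\kp^2)$ are different words. Put
\[
\kn_w=\kp_1^{k_1}\cdots\kp_m^{k_m},\qquad \N w=\N\kn_w,\qquad\nu(w)=\frac{1}{m!\,k_1\cdots k_m}.
\]
We extend any function $f$ on prime powers to words by $f(w)=f(\kp_1^{k_1})\cdots f(\kp_m^{k_m})$. To $\pi\in\kF_n$ we attach the function
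\[
\chi_\pi(\kp^k)=\begin{cases}\sum_{j=1}^n\alpha_{j,\pi}(\kp)^k&\text{if $\kp\nmid\kq_\pi$,}\\ 0&\text{if $\kp\mid\kq_\pi$.}\end{cases}
\]

\begin{lemma}
\label{lem:words}
Let $\pi,\pi'\in\kF_n$. For every $\kn$, we have
\begin{equation}
\label{eqn:average}
\sum_{\kn_w=\kn}\nu(w)=1,\qquad\sum_{\kn_w=\kn}\nu(w)\chi_\pi(w)=\begin{cases}\lambda_\pi(\kn)&\text{if $(\kn,\kq_\pi)=\cO_F$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
If $Z_{\pi,\pi'}(s)=L(s,\pi\times\tilde\pi')\prod_{\kp|\kq_\pi\kq_{\pi'}}L_\kp(s,\pi\times\tilde\pi')^{-1}$ and $\sigma=\re(s)>1$, then
\begin{equation}
\label{eqn:Z}
Z_{\pi,\pi'}(s)=\exp\Big(\sum_{\kp^k}\frac{\chi_\pi(\kp^k)\overline{\chi_{\pi'}(\kp^k)}}{k\,\N\kp^{ks}}\Big)=\sum_w\nu(w)\frac{\chi_\pi(w)\overline{\chi_{\pi'}(w)}}{\N w^s}.
\end{equation}
Both series converge absolutely, and $|Z_{\pi,\pi'}(s)|^2\leq Z_{\pi,\pi}(\sigma)Z_{\pi',\pi'}(\sigma)$.
\end{lemma}

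\begin{proof}
Take an indeterminate $X_\kp$ for each $\kp$, and write $X^\kn=\prod_\kp X_\kp^{\mathrm{ord}_\kp(\kn)}$. The series $e^y=\sum_m y^m/m!$ gives the formal identity
\[
\exp\Big(\sum_{\kp^k}\frac{f(\kp^k)}{k}X_\kp^k\Big)=\sum_w\nu(w)f(w)X^{\kn_w}.
\]
Recall that $\exp(\sum_k\alpha^kX^k/k)=(1-\alpha X)^{-1}$. The choices $f=1$ and $f=\chi_\pi$ give \eqref{eqn:average}, by \eqref{eqn:local}. The choice $f=\chi_\pi\overline{\chi_{\pi'}}$ with $X_\kp=\N\kp^{-s}$ gives \eqref{eqn:Z}, by \eqref{eqn:product}, provided that the series converge absolutely. For $\pi'=\pi$ and $s=\sigma$, all terms are nonnegative, so both series converge because the Euler product does. Absolute convergence in general and the final inequality follow by Cauchy--Schwarz.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Overview of the strategy}
\label{sec:strategy}

As in \cite{DK}, orthogonality will come from the fact that $L(s,\pi\times\tilde\pi')$ is entire when $\pi\neq\pi'$. The obstacle is that this function differs from $\sum_\kn\lambda_\pi(\kn)\overline{\lambda_{\pi'}(\kn)}\N\kn^{-s}$. Thorner and Zaman had the idea of passing to a larger sum in which the true $L$-function appears, and they built that sum from Schur polynomials.

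For us, the sum in Theorem \ref{thm:main} is already \emph{equal} to a sum of $\chi_\pi$ over words, by \eqref{eqn:average}. By \eqref{eqn:Z}, the functions $\chi_\pi$ correlate through Rankin--Selberg $L$-functions just as Dirichlet characters correlate through Dirichlet $L$-functions. The Hal\'asz--Montgomery argument for characters \cite{Montgomery} therefore applies directly. It needs only upper bounds for $Z_{\pi,\pi'}$, so we compute no residue. We first bound $Z_{\pi,\pi'}$ in terms of the unknown numbers $Z_{\pi,\pi}(1+\delta)$, and then observe that this bound forces those numbers to be small.

The identities \eqref{eqn:average} appear, for one Euler factor and with partitions in place of words, in Soundararajan's proof that $|\lambda_\pi(\kn)|^2\leq\lambda_{\pi\times\tilde\pi}(\kn)$ \cite[Lemma 3.1]{Sound}. Lichtman and Pascadi \cite[Section 4]{LP} exponentiate $\log L$ to show that Rankin--Selberg coefficients form positive semidefinite matrices, and \eqref{eqn:Z} is an explicit form of this at the unramified primes. Self-improving bounds near $s=1$ go back to Iwaniec \cite{Iwaniec} and Molteni \cite{Molteni}. Lemma \ref{lem:edge} is a weak case of Li's theorem, and as in \cite{Li} we estimate the small prime powers in $\log L$ trivially, but our proof makes no use of zeros.

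\subsection{Preliminary lemmas}

Fix $0<\delta\leq\frac12$, and put
\[
A=(n^2+n)(1+3\delta),\qquad B=n^2[F:\Q]+2,\qquad M_\pi=Z_{\pi,\pi}(1+\delta).
\]

\begin{lemma}
\label{lem:strip}
If $\pi,\pi'\in\kF_n(Q)$ and $-\delta\leq\re(s)\leq1+\delta$, then
\[
(s(s-1))^rZ_{\pi,\pi'}(s)\ll (M_\pi M_{\pi'})^{1/2}Q^A|s+2|^B.
\]
\end{lemma}

\begin{proof}
The left side is entire of finite order, since $\Lambda$, $1/\Gamma_v$, and $1/L_\kp$ are. We divide it by $(s+2)^B$ and apply the Phragm\'en--Lindel\"of principle; it then suffices to prove the bound on the two edges of the strip. On $\re(s)=1+\delta$, it follows from Lemma \ref{lem:words}.

Let $s=-\delta+it$ and $s^*=1-\overline{s}=s+1+2\delta$. We omit $\pi\times\tilde\pi'$ from the notation. By Stirling's formula, $\Gamma_v(z+1+2\delta)/\Gamma_v(z)\ll(1+|z|)^{d(v)(1/2+\delta)}$ in the half-plane $\re(z)\geq-1-\delta$, where this quotient has no poles. The functional equation and \eqref{eqn:BH} thus give $L(s)\ll Q^{n(1+2\delta)}|s+2|^{B-2}|L(s^*)|$. Equivalently,
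\begin{equation}
\label{eqn:reflect}
Z_{\pi,\pi'}(s)\ll Q^{n(1+2\delta)}|s+2|^{B-2}|Z_{\pi,\pi'}(s^*)|\prod_{\kp|\kq_\pi\kq_{\pi'}}\Big|\frac{L_\kp(s^*)}{L_\kp(s)}\Big|.
\end{equation}

By \eqref{eqn:RSlocal}, we always have $|L_\kp(s^*)|\leq(1-2^{-\delta})^{-n^2}$ and $|L_\kp(s)|^{-1}\leq(2\N\kp^{1+\delta})^{n^2}$. If $\kp$ divides only one of the two conductors, then we can do better. Suppose by symmetry that $\kp\nmid\kq_\pi$. We use \eqref{eqn:product} and divide each factor of $L_\kp(s)^{-1}$ by $\alpha_{j,\pi}(\kp)$. Then \eqref{eqn:local} and \eqref{eqn:unitary} give
\begin{equation}
\label{eqn:flip}
|L_\kp(s)|^{-1}=\prod_{j,j'=1}^n\big|\alpha_{j,\pi}(\kp)^{-1}-\overline{\alpha_{j',\pi'}(\kp)}\,\N\kp^{-s}\big|\leq(2\N\kp^{1/2+\delta})^{n^2}.
\end{equation}
Hence, with $c=2^{n^2}(1-2^{-\delta})^{-n^2}$, the product in \eqref{eqn:reflect} is at most
\[
(\N\kq_\pi\N\kq_{\pi'})^{n^2(1/2+\delta)}\prod_{\kp|\kq_\pi\kq_{\pi'}}c\ll Q^{n^2(1+2\delta)+2\delta},
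\]
because $c\leq\N\kp^\delta$ for all but $O(1)$ primes $\kp$. Since $|Z_{\pi,\pi'}(s^*)|\leq(M_\pi M_{\pi'})^{1/2}$ and $(n^2+n)(1+2\delta)+2\delta\leq A$, the bound holds on $\re(s)=-\delta$ as well.
\end{proof}

\begin{lemma}
\label{lem:edge}
If $\pi\in\kF_n(Q)$, then $M_\pi\ll Q^\delta$.
\end{lemma}

\begin{proof}
Put $K=1+A/\delta$, and for $\sigma>1$ let
\[
\ell(\sigma)=\log Z_{\pi,\pi}(\sigma)=\sum_{\kp^k}\frac{|\chi_\pi(\kp^k)|^2}{k\,\N\kp^{k\sigma}}.
\]
Lowering $\sigma$ from $1+\delta$ to $1+\frac\delta2$ multiplies each term with $\N\kp^k\geq K^{2/\delta}$ by at least $K$. There are $O(1)$ other terms, and each is at most $n^2$ by \eqref{eqn:local}. Therefore
\[
K\ell(1+\delta)\leq\ell(1+\tfrac\delta2)+O(1)\leq\ell(1+\delta)+A\log Q+O(1),
\]
where the second inequality is Lemma \ref{lem:strip} with $\pi'=\pi$ and $s=1+\frac\delta2$. Subtracting the finite quantity $\ell(1+\delta)$, we obtain $\ell(1+\delta)\leq\delta\log Q+O(1)$.
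\end{proof}

\subsection{A large sieve inequality for words}

\begin{theorem}
\label{thm:words}
Let $\epsilon>0$, $N,Q\geq1$, and $\cS\subseteq\kF_n(Q)$. For all complex numbers $b(w)$,
\[
\sum_{\pi\in\cS}\Big|\sum_{\N w\leq N}\nu(w)\chi_\pi(w)b(w)\Big|^2\ll(NQ)^\epsilon(N+Q^{n^2+n}|\cS|)\sum_{\N w\leq N}\nu(w)|b(w)|^2.
\]
\end{theorem}

\begin{proof}
We may assume that $\sum_{\N w\leq N}\nu(w)|b(w)|^2=1$. Let $T_\pi$ be the inner sum on the left, and let
\[
\Sigma=\sum_{\pi\in\cS}|T_\pi|^2=\sum_{\N w\leq N}\nu(w)b(w)\sum_{\pi\in\cS}\overline{T_\pi}\chi_\pi(w).
\]
We apply Cauchy--Schwarz and insert the weight $e^{1-\N w/N}$, which is at least $1$ for $\N w\leq N$. This gives
\begin{equation}
\label{eqn:CS}
\Sigma^2\leq\sum_w\nu(w)e^{1-\N w/N}\Big|\sum_{\pi\in\cS}\overline{T_\pi}\chi_\pi(w)\Big|^2=e\sum_{\pi,\pi'\in\cS}\overline{T_\pi}T_{\pi'}G_{\pi,\pi'},
\end{equation}
where, by \eqref{eqn:Z} and Mellin inversion,
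\[
G_{\pi,\pi'}=\sum_w\nu(w)\chi_\pi(w)\overline{\chi_{\pi'}(w)}e^{-\N w/N}=\frac{1}{2\pi i}\int_{\re(s)=1+\delta}Z_{\pi,\pi'}(s)\Gamma(s)N^s\,ds.
\]

If $\pi=\pi'$, then we estimate the integral where it stands. Lemmas \ref{lem:words} and \ref{lem:edge} give $G_{\pi,\pi}\ll N^{1+\delta}Q^\delta$. If $\pi\neq\pi'$, then $Z_{\pi,\pi'}$ is entire, and we move the contour to $\re(s)=\delta$. Lemmas \ref{lem:strip} and \ref{lem:edge} and the exponential decay of $\Gamma(s)$ justify this and give $G_{\pi,\pi'}\ll N^\delta Q^{A+\delta}$. Since $(\sum_\pi|T_\pi|)^2\leq|\cS|\Sigma$, we deduce from \eqref{eqn:CS} that
\[
\Sigma^2\ll(NQ)^\delta(N+Q^A|\cS|)\Sigma.
\]
The theorem follows on taking $\delta=\min\{\epsilon,1\}/(4(n^2+n))$, so that $A+\delta\leq n^2+n+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $b(w)=a(\kn_w)$ in Theorem \ref{thm:words}, and apply \eqref{eqn:average} to both sides.
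\end{proof}

\begin{remarks}~
\begin{enumerate}[1.]
\item Other choices of $b$ give variants of the kind studied in \cite{HT,PT}. If $m$ is the length of $w$, then $b(w)=(-1)^ma(\kn_w)$ yields Theorem \ref{thm:main} for the coefficients of $L(s,\pi)^{-1}$. Restricting $b(w)=a(\kn_w)$ to $m=1$ yields it for the coefficients of $\log L(s,\pi)$.
\item Suppose that on $\cS$ the bounds in \eqref{eqn:local} and \eqref{eqn:RSlocal} hold with $\N\kp^\theta$ and $\N\kp^{2\theta}$, where $0\leq\theta\leq\frac12$. The two bounds for $|L_\kp(s)|^{-1}$ in the proof of Lemma \ref{lem:strip} become $(2\N\kp^{2\theta+\delta})^{n^2}$ and $(2\N\kp^{\theta+\delta})^{n^2}$. The same proof then gives Theorem \ref{thm:main} with $Q^{2\theta n^2+n}$ in place of $Q^{n^2+n}$.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{Brumley}
F.~Brumley.
\newblock Second order average estimates on local data of cusp forms.
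\newblock {\em Arch. Math. (Basel)}, 87(1):19--32, 2006.

\bibitem{BH}
C.~J. Bushnell and G.~Henniart.
\newblock An upper bound on conductors for pairs.
\newblock {\em J. Number Theory}, 65(2):183--196, 1997.

\bibitem{DK}
W.~Duke and E.~Kowalski.
\newblock A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations.
\newblock {\em Invent. Math.}, 139(1):1--39, 2000.

\bibitem{HB}
P.~Humphries and F.~Brumley.
\newblock Standard zero-free regions for Rankin--Selberg $L$-functions via sieve theory.
\newblock {\em Math. Z.}, 292(3-4):1105--1122, 2019.

\bibitem{HT}
P.~Humphries and J.~Thorner.
\newblock Zeros of Rankin--Selberg $L$-functions in families.
\newblock {\em Compos. Math.}, 160, 2024. arXiv:2103.05634.

\bibitem{Iwaniec}
H.~Iwaniec.
\newblock Small eigenvalues of Laplacian for $\Gamma_0(N)$.
\newblock {\em Acta Arith.}, 56(1):65--82, 1990.

\bibitem{IK}
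H.~Iwaniec and E.~Kowalski.
\newblock {\em Analytic number theory}.
\newblock American Mathematical Society, Providence, RI, 2004.

\bibitem{JPSS}
H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~A. Shalika.
\newblock Rankin--Selberg convolutions.
\newblock {\em Amer. J. Math.}, 105(2):367--464, 1983.

\bibitem{JS}
H.~Jacquet and J.~A. Shalika.
\newblock On Euler products and the classification of automorphic representations. I.
\newblock {\em Amer. J. Math.}, 103(3):499--558, 1981.

\bibitem{Jiang}
Y.~Jiang.
\newblock On Hypothesis H of Rudnick and Sarnak.
\newblock arXiv:2507.20653, 2025.

\bibitem{Li}
X.~Li.
\newblock Upper bounds on $L$-functions at the edge of the critical strip.
\newblock {\em Int. Math. Res. Not. IMRN}, (4):727--755, 2010.

\bibitem{LP}
J.~D. Lichtman and A.~Pascadi.
\newblock Density theorems for $\GL_n$ via Rankin--Selberg $L$-functions.
\newblock arXiv:2408.13682, 2024.

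\bibitem{Molteni}
G.~Molteni.
\newblock Upper and lower bounds at $s=1$ for certain Dirichlet series with Euler product.
\newblock {\em Duke Math. J.}, 111(1):133--158, 2002.

\bibitem{Montgomery}
H.~L. Montgomery.
\newblock {\em Topics in multiplicative number theory}, volume 227 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 1971.

\bibitem{PT}
A.~Pascadi and J.~Thorner.
\newblock Large sieves for $\GL_n$ and applications.
\newblock arXiv:2508.14888, 2025.

\bibitem{RS}
Z.~Rudnick and P.~Sarnak.
\newblock Zeros of principal $L$-functions and random matrix theory.
\newblock {\em Duke Math. J.}, 81(2):269--322, 1996.

\bibitem{Sound}
K.~Soundararajan.
\newblock Weak subconvexity for central values of $L$-functions.
\newblock {\em Ann. of Math. (2)}, 172(2):1469--1498, 2010.

\bibitem{TZ}
J.~Thorner and A.~Zaman.
\newblock An unconditional $\GL_n$ large sieve.
\newblock {\em Adv. Math.}, 378:107529, 2021. arXiv:1906.07717.

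\end{thebibliography}

\end{document}
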